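\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[hmargin=1in, vmargin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Folding and a short proof of the LPP conjecture]{Folding and a short proof of the conjecture of Lam, Postnikov and Pylyavskyy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$, $\mu$ and $\nu$ be partitions. The conjecture of Lam, Postnikov and Pylyavskyy, now a theorem of Speyer, says that the Littlewood-Richardson coefficient $c_{\lambda\mu}^{\nu}$ cannot decrease when $\lambda+\mu$ is held fixed and the entries of $\lambda-\mu$ are moved closer together. We give a short injective proof which assumes only the hive rule.

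There are two steps. First, we rewrite Speyer's skeps as Lipschitz functions with boundary values $\lambda-\mu$; this also gives a quick proof that skeps count Littlewood-Richardson coefficients. Second, we show by a direct induction that contracting the boundary values cannot decrease the number of Lipschitz functions.
\end{abstract}

\maketitle

Throughout, a \newword{partition} is a weakly decreasing vector in $\ZZ_{\geq 0}^n$, with $n \geq 1$. The \newword{Littlewood-Richardson coefficient} $c_{\lambda\mu}^{\nu}$ is the coefficient of the Schur polynomial $s_{\nu}$ in $s_{\lambda}s_{\mu}$. For $\lambda$, $\mu \in \ZZ^n$, let $\Pi(\lambda,\mu)$ be the set of $z \in \ZZ^n$ with
\[ \min(\lambda_i-\lambda_j,\ \mu_i-\mu_j) \leq z_i-z_j \leq \max(\lambda_i-\lambda_j,\ \mu_i-\mu_j) \qquad \text{for all } i<j. \]
Our subject is the following result of Speyer~\cite{Speyer}.

\begin{Main}
If $\lambda$, $\mu$, $\lambda'$, $\mu'$, $\nu \in \ZZ^n$ are partitions with $\lambda+\mu=\lambda'+\mu'$ and $\lambda' \in \Pi(\lambda,\mu)$, then $c_{\lambda\mu}^{\nu} \leq c_{\lambda'\mu'}^{\nu}$.
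\end{Main}

In other words, $s_{\lambda'}s_{\mu'}-s_{\lambda}s_{\mu}$, taken in $n$ variables, is Schur nonnegative. This was conjectured by Lam, Postnikov and Pylyavskyy, who settled important cases in~\cite{LPP}. The conjecture is recorded in~\cite{DP}, where it is shown that $c_{\lambda\mu}^{\nu}>0$ implies $c_{\lambda'\mu'}^{\nu}>0$. See~\cite{NNW} for further cases, \cite{CCPS} for related correlation inequalities, and~\cite{CFS, Fusion} for related work on tensor and fusion products.

Speyer's proof has two halves. In the first, he introduces arrays called skeps. He shows that they count Littlewood-Richardson coefficients, and have a certain symmetry, by following the octahedron recurrence through a tetrahedron with the wavefront lemma of Henriques and Kamnitzer~\cite{HK}. In the second, he combines Murota's theory of $L$-convexity~\cite{Murota} with the Ahlswede--Daykin inequality~\cite{AD} to compare the squares of two counts of skeps. Le and Nguyen~\cite{LN} extend this method to skew shapes. Liu~\cite{Liu} obtains the theorem, and a four functions version of it, from the inequality of Halikias, Klartag and Slomka~\cite{HKS}, quoting the first half from Speyer.

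We keep three of Speyer's ideas: the skeps themselves, the plan of fixing half of the entries of a skep, and the description of $\Pi(\lambda,\mu)$ by contractions of $\lambda-\mu$, which appears in~\cite[Section~7]{Speyer} and is central to~\cite{Liu}. What we add is a change of variables, after which each half of the proof is a short induction. We need no wavefronts, no discrete convex analysis and no correlation inequality, and we obtain an injection. The only result that we use without proof is the hive form of the Littlewood-Richardson rule, Theorem~\ref{HiveRule}.

\section{Lipschitz systems and folds} \label{Systems}

\begin{definition}
A \newword{Lipschitz system} $\Sigma$ consists of finitely many integer unknowns, each with a prescribed parity, and finitely many inequalities
\[ |s-t| \leq w. \]
Here $w$ is an integer, called the \newword{tolerance}, and each of $s$ and $t$ is either an unknown or a fixed integer, called an \newword{anchor}. We write $N(\Sigma) \in \ZZ_{\geq 0} \cup \{\infty\}$ for the number of solutions.
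\end{definition}

\begin{definition}
A \newword{fold} is a map $\phi : \ZZ \to \ZZ$ with $|\phi(k+1)-\phi(k)|=1$ and $\phi(k) \equiv k \bmod 2$ for all $k$. The system $\phi\Sigma$ is obtained from $\Sigma$ by replacing each anchor $c$ with $\phi(c)$. Tolerances and parities are left alone.
\end{definition}

Folds never increase distances. Here is the source of the inequality in the Main Theorem.

\begin{theorem} \label{Folding}
For every Lipschitz system $\Sigma$ and every fold $\phi$, we have $N(\Sigma) \leq N(\phi\Sigma)$.
\end{theorem}

\begin{remark}
With a single unknown, Theorem~\ref{Folding} says that intervals have at least as many common points after their centers are pushed together. This is a one-dimensional case of the Kneser--Poulsen problem for intersections of balls; see~\cite{BC}.
\end{remark}

\section{Overview of the proof} \label{Overview}

We work on the triangle $\Delta_n := \{ (i,j) \in \ZZ_{\geq 0}^2 : i+j \leq n \}$, and call $i+j$ the \newword{level} of $(i,j)$. Let $\Delta_n^+$ consist of the levels $n$, $n-2$, \dots, and let $\Delta_n^-$ consist of the levels $n-1$, $n-3$, \dots. The \newword{rim} is the lattice path $r_0, r_1, \ldots, r_{2n}$ which runs along the axes from $(n,0)$ through $(0,0)$ to $(0,n)$. Thus $r_k \in \Delta_n^-$ exactly when $k$ is odd.

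For $g : \Delta_n \to \ZZ$, let $g^+$ be the restriction of $g$ to $\Delta_n^+$. The \newword{rim word} of $g$ is $(z_1,\ldots,z_{2n})$, where $z_k = g(r_k)-g(r_{k-1})$. We say that $g$ has \newword{top} $\nu$ if $g(n-k,k) = \nu_1+\cdots+\nu_k$ for $0 \leq k \leq n$.

\begin{definition}
Let $u$ and $v$ be perpendicular vectors in $\{\pm e_1, \pm e_2\}$, where $e_1=(1,0)$ and $e_2=(0,1)$. The \newword{knight inequality} $K(a,u,v)$ is
\[ g(a-u)+g(a+u+v) \leq g(a)+g(a+v). \]
It is defined when all four points lie in $\Delta_n$. A \newword{skep} is a function $g:\Delta_n \to \ZZ$ which satisfies all the knight inequalities and, if $n \geq 2$, the \newword{corner inequality} $g(1,1) \leq g(0,0)$.
\end{definition}

This is the definition of~\cite{Speyer} in different notation. The two points on the left of $K(a,u,v)$ are a knight's move apart. Note that each knight inequality has two names:
\begin{equation} \label{TwoNames}
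K(a,u,v) = K(a+v,-u,-v).
\end{equation}

The next theorem is~\cite[Theorem~3.16]{Speyer}. We will give a new proof of it.

\begin{theorem} \label{SkepRule}
For partitions $\lambda$, $\mu$ and $\nu$, the number of skeps with top $\nu$ and rim word $(\lambda_1,\mu_1,\ldots,\lambda_n,\mu_n)$ is $c_{\lambda\mu}^{\nu}$.
\end{theorem}

We now make our change of variables.

\begin{definition}
Let $g : \Delta_n \to \ZZ$, and let $a$ have level less than $n$. If $a$ is on the rim, let $M(a)$ be the sum of the values of $g$ at the two neighbors of $a$ along the rim. Otherwise, let
\[ M(a) := \max\big( g(a+e_1)+g(a-e_1),\ g(a+e_2)+g(a-e_2) \big). \]
For $a \in \Delta_n^-$, put
\[ d(a) := 2g(a)-M(a). \]
Call $a$, $b \in \Delta_n^-$ \newword{linked} if they are opposite corners of a unit square. If $p$ and $q$ are the other two corners, put
\[ w(a,b) := 2g(p)+2g(q)-M(a)-M(b). \]
\end{definition}

The numbers $M(a)$, for $a \in \Delta_n^-$, and the numbers $w(a,b)$ depend only on $g^+$. So, once $g^+$ is fixed, choosing the rest of $g$ amounts to choosing integers $d(a) \equiv M(a) \bmod 2$. On the rim we have
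\begin{equation} \label{RimValues}
g(r_{2k})-g(r_{2k-2}) = z_{2k-1}+z_{2k} \qquad \text{and} \qquad d(r_{2k-1}) = z_{2k-1}-z_{2k}.
\end{equation}
For the skeps of Theorem~\ref{SkepRule}, then, $g^+$ records $\lambda+\mu$ and $d$ records $\lambda-\mu$.

\begin{theorem} \label{LipschitzForm}
A function $g : \Delta_n \to \ZZ$ is a skep if and only if
\[ |d(a)-d(b)| \leq w(a,b) \qquad \text{for all linked } a, b \in \Delta_n^- \]
and, when $n$ is even, $g^+$ satisfies the corner inequality.
\end{theorem}

Thus the skeps with given $g^+$ and given rim word are the solutions of a Lipschitz system whose anchors are the entries of $\lambda-\mu$. Passing from $(\lambda,\mu)$ to $(\lambda',\mu')$ will apply a fold to these anchors.

\begin{example} \label{Running}
Take $\nu=(4,3,2)$ and $\lambda+\mu=(6,3,0)$, and put $\delta=\lambda-\mu$. Here $g^+$ is forced. With the origin at the lower left, we have
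\[ g^+ = \begin{bmatrix} 9&&& \\ \cdot&7&& \\ 9&\cdot&4& \\ \cdot&6&\cdot&0 \end{bmatrix}. \]
The values of $M$ at $(2,0)$, $(0,0)$, $(0,2)$ and $(1,1)$ are $6$, $15$, $18$ and $13$. So $c_{\lambda\mu}^{\nu}$ is the number of odd integers $x=d(1,1)$ with
\[ |x-\delta_1| \leq 1, \qquad |x-\delta_2| \leq 2, \qquad |x-\delta_3| \leq 1. \]
For $\lambda=(4,2,0)$ and $\mu=(2,1,0)$, the anchors are $(2,1,0)$ and the only solution is $x=1$. For $\lambda'=(3,2,0)$ and $\mu'=(3,1,0)$, the anchors are folded to $(0,1,0)$ and the solutions are $x=\pm 1$.
\end{example}

We prove Theorems~\ref{SkepRule} and~\ref{LipschitzForm} in Section~\ref{Hives}, Theorem~\ref{Folding} in Section~\ref{FoldingProof}, and the Main Theorem in Section~\ref{Finish}. Section~\ref{Extras} contains two consequences of the method.

\section{Hives, flips, and proofs of Theorems~\ref{SkepRule} and~\ref{LipschitzForm}} \label{Hives}

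Both theorems come from one observation.

\begin{lemma} \label{Local}
Let $g : \Delta_n \to \ZZ$. Let $a$ have level less than $n$, and let $b=a+u+v \in \Delta_n$, where $u$, $v \in \{\pm e_1, \pm e_2\}$ are perpendicular. Consider the inequality
\begin{equation} \label{Square}
\big( M(a)-g(a) \big) + g(b) \leq g(a+u)+g(a+v).
\end{equation}
If $a=(0,0)$, then~\eqref{Square} is the corner inequality, and neither $K(a,u,v)$ nor $K(a,v,u)$ is defined. Otherwise, \eqref{Square} holds if and only if those of $K(a,u,v)$ and $K(a,v,u)$ which are defined hold.
\end{lemma}

\begin{proof}
If $a=(0,0)$, then $\{u,v\}=\{e_1,e_2\}$ and $M(a)=g(a+u)+g(a+v)$, and the claim is clear. Otherwise, $M(a)$ is the maximum of $g(a+u)+g(a-u)$ and $g(a+v)+g(a-v)$, where we omit a sum if it uses a point outside $\Delta_n$. Writing the first sum in place of $M(a)$ turns~\eqref{Square} into $K(a,u,v)$, and writing the second turns it into $K(a,v,u)$.
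\end{proof}

\begin{proof}[Proof of Theorem~\ref{LipschitzForm}]
By~\eqref{TwoNames}, every knight inequality can be written as $K(a,u,v)$ with $a \in \Delta_n^-$, and then $a$ is linked to $b=a+u+v$. So, by Lemma~\ref{Local}, imposing~\eqref{Square} for all ordered linked pairs $(a,b)$ is the same as imposing all the knight inequalities and, when $n \geq 3$ is odd, the corner inequality. Substituting $g=(M+d)/2$ at $a$ and at $b$ turns~\eqref{Square} into $d(b)-d(a) \leq w(a,b)$. Since $w(a,b)=w(b,a)$, the two orderings of a linked pair together give $|d(a)-d(b)| \leq w(a,b)$.
\end{proof}

The \newword{flip} of $g:\Delta_n \to \ZZ$ is obtained by replacing $g(a)$ with $M(a)-g(a)$ for every $a \in \Delta_n^-$. This is one step of the octahedron recurrence of~\cite{HK}. In our variables, it fixes $g^+$ and changes the sign of $d$. So Theorem~\ref{LipschitzForm} and~\eqref{RimValues} give at once:

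\begin{cor} \label{Flip}
The flip is an involution on the set of skeps on $\Delta_n$. It exchanges the letters $z_{2k-1}$ and $z_{2k}$ of the rim word, for each $k$. \qed
\end{cor}

We now recall hives. Call $K(a,u,v)$ \newword{flat} if $u+v=\pm(1,-1)$. The four points of a flat inequality lie on two consecutive levels.

\begin{definition}
A \newword{hive} is a function $h : \Delta_n \to \ZZ$ which satisfies the flat knight inequalities and, for each $a$ of level at most $n-2$, the inequality
\begin{equation} \label{HiveSquare}
h(a)+h(a+e_1+e_2) \leq h(a+e_1)+h(a+e_2).
\end{equation}
\end{definition}

The flat inequalities form two of the three usual families of rhombus inequalities, and~\eqref{HiveSquare} is the third. The following rule is due to Knutson and Tao~\cite{KT}. The appendix to~\cite{Buch} matches hives with Littlewood-Richardson tableaux.

\begin{theorem} \label{HiveRule}
For partitions $\lambda$, $\mu$ and $\nu$, the number of hives with top $\nu$ and rim word $(\lambda_1,\ldots,\lambda_n,\mu_1,\ldots,\mu_n)$ is $c_{\lambda\mu}^{\nu}$.
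\end{theorem}

Theorem~\ref{SkepRule} follows immediately from Theorem~\ref{HiveRule} and the next lemma.

\begin{lemma} \label{Bijection}
There is a bijection $\Phi_n$ from hives on $\Delta_n$ to skeps on $\Delta_n$ such that:
\begin{enumerate}
\item $\Phi_n(h)$ agrees with $h$ on levels $n-1$ and $n$.
\item If $h$ has rim word $(\lambda_1,\ldots,\lambda_n,\mu_1,\ldots,\mu_n)$, for any integers $\lambda_k$ and $\mu_k$, then $\Phi_n(h)$ has rim word $(\lambda_1,\mu_1,\ldots,\lambda_n,\mu_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ there are no inequalities, and we take the identity. Let $n \geq 2$, and let $h:\Delta_n \to \ZZ$ be any function whose restriction to $\Delta_{n-1}$ is a hive. Let $f$ be the image of this restriction under $\Phi_{n-1}$. Define $g$ to be the flip of $f$ on $\Delta_{n-1}$, and to be $h$ on level $n$. By induction and Corollary~\ref{Flip}, the map $h \mapsto g$ is a bijection onto the functions whose restriction to $\Delta_{n-1}$ is a skep.

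We know that $f=h$ on levels $n-2$ and $n-1$, and flipping $f$ alters only levels $n-2$, $n-4$, \dots. Hence $g=h$ on levels $n-1$ and $n$. Moreover, computing $M$ from $g$,
\begin{equation} \label{Remember}
M(a)-g(a) = f(a) = h(a) \qquad \text{for } a \text{ on level } n-2.
\end{equation}

We claim that $h$ is a hive if and only if $g$ is a skep. Only the inequalities which involve level $n$ are in question. The flat ones use levels $n-1$ and $n$, so they say the same thing for $g$ as for $h$. The remaining hive inequalities are~\eqref{HiveSquare}, for $a$ on level $n-2$. By~\eqref{TwoNames}, the remaining skep inequalities are $K(a,e_1,e_2)$ and $K(a,e_2,e_1)$, where defined, for $a$ on level $n-2$, and the corner inequality if $n=2$. But~\eqref{Remember} shows that~\eqref{HiveSquare} for $h$ is precisely~\eqref{Square} for $g$, with $(u,v)=(e_1,e_2)$. So the claim follows from Lemma~\ref{Local}, and we set $\Phi_n(h)=g$.

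It remains to check~(2). On $\Delta_{n-1}$, the rim words of $h$, $f$ and $g$ are, respectively,
\[ (\lambda_2,\ldots,\lambda_n,\mu_1,\ldots,\mu_{n-1}), \qquad (\lambda_2,\mu_1,\ldots,\lambda_n,\mu_{n-1}), \qquad (\mu_1,\lambda_2,\ldots,\mu_{n-1},\lambda_n). \]
By~(1), adding level $n$ puts $\lambda_1$ at the start of the last word and $\mu_n$ at its end.
\end{proof}

\begin{example}
Unwinding the induction, $\Phi_n$ flips on $\Delta_1$, then on $\Delta_2$, and so on up to $\Delta_{n-1}$. This is the same map that Speyer uses. For $\lambda$, $\mu$ and $\nu$ as in Example~\ref{Running}, it reads
\[
\begin{bmatrix} 9&&& \\ 9&7&& \\ 8&7&4& \\ 6&6&4&0 \end{bmatrix} \longmapsto
\begin{bmatrix} 9&&& \\ 9&7&& \\ 8&7&4& \\ 8&6&4&0 \end{bmatrix} \longmapsto
\begin{bmatrix} 9&&& \\ 9&7&& \\ 9&7&4& \\ 8&6&4&0 \end{bmatrix}.
\]
The resulting skep has $d(1,1)=2\cdot 7-13=1$, which is the solution found there.
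\end{example}

\section{Folding does not decrease the number of solutions} \label{FoldingProof}

The idea is to move the largest anchor down by one step. No anchor lies above it, so we may assume that the fold is an isometry there.

\begin{proof}[Proof of Theorem~\ref{Folding}]
We treat all folds at once. We induct on the number of unknowns and, for a fixed number of unknowns, on the sum of $\max(w+1,0)$ over the tolerances $w$ of $\Sigma$.

We may assume that $N(\Sigma)>0$. Then all tolerances are nonnegative, and every inequality between two anchors is true. Such an inequality stays true after folding, so we delete it from both systems. If no anchors remain, then $\phi\Sigma=\Sigma$ and we are done.

Otherwise, let $c$ be the largest anchor, and choose an inequality
\begin{equation} \label{Chosen}
|x-c| \leq w
\end{equation}
of $\Sigma$, where $x$ is an unknown. Let $\sigma$ be the translation or reflection of $\ZZ$ which agrees with $\phi$ at $c-1$ and $c$. It preserves parity. Redefining $\phi$ to be $\sigma$ on the integers greater than $c$ gives another fold and does not change $\phi\Sigma$. So we may assume that $\phi(k)=\sigma(k)$ for all $k \geq c-1$.

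Let $\Sigma'$ be obtained from $\Sigma$ by replacing~\eqref{Chosen} with the stronger inequality
\begin{equation} \label{Shrunk}
|x-(c-1)| \leq w-1.
\end{equation}
Let $E$ be the set of integers, of the parity prescribed for $x$, which satisfy~\eqref{Chosen} but not~\eqref{Shrunk}. The two inequalities are equivalent when $x \leq c-1$, so every element of $E$ is at least $c$. For $e \in E$, let $\Sigma_e$ be obtained from $\Sigma$ by replacing the unknown $x$ with the anchor $e$ throughout. Sorting solutions by the value of $x$, we get
\begin{equation} \label{SplitOne}
N(\Sigma) = N(\Sigma') + \sum_{e \in E} N(\Sigma_e).
\end{equation}

In $\phi\Sigma$ and $\phi\Sigma'$, the inequalities~\eqref{Chosen} and~\eqref{Shrunk} become $|x-\sigma(c)| \leq w$ and $|x-\sigma(c-1)| \leq w-1$. Again the second implies the first. Since $\sigma$ is an isometry which preserves parity, the values of $x$ allowed by the first but not by the second form the set $\sigma(E)$. Now $\sigma(e)=\phi(e)$ for $e \in E$, and replacing $x$ with $\phi(e)$ in $\phi\Sigma$ gives exactly $\phi(\Sigma_e)$. Therefore
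\begin{equation} \label{SplitTwo}
N(\phi\Sigma) = N(\phi\Sigma') + \sum_{e \in E} N(\phi(\Sigma_e)).
\end{equation}
The system $\Sigma'$ has one tolerance lowered from $w \geq 0$ to $w-1$, and each $\Sigma_e$ has fewer unknowns than $\Sigma$. By induction, each term on the right of~\eqref{SplitOne} is at most the corresponding term of~\eqref{SplitTwo}.
\end{proof}

\section{Proof of the LPP conjecture} \label{Finish}

\begin{proof}[Proof of the Main Theorem]
Put $\pi=\lambda+\mu=\lambda'+\mu'$, $\delta=\lambda-\mu$ and $\delta'=\lambda'-\mu'$. Then $\delta_k \equiv \pi_k \equiv \delta'_k \bmod 2$. The numbers $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ are $\frac12(\pi_i-\pi_j) \pm \frac12(\delta_i-\delta_j)$, while $\lambda'_i-\lambda'_j = \frac12(\pi_i-\pi_j)+\frac12(\delta'_i-\delta'_j)$. So the hypothesis $\lambda' \in \Pi(\lambda,\mu)$ says that
\[ |\delta'_i-\delta'_j| \leq |\delta_i-\delta_j| \qquad \text{for all } i, j. \]
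It follows that there is a fold $\phi$ with $\phi(\delta_k)=\delta'_k$ for all $k$. Indeed, equal entries of $\delta$ give equal entries of $\delta'$. If $\delta_i<\delta_j$ are consecutive among the values of $\delta$, then $|\delta'_j-\delta'_i|$ is at most $\delta_j-\delta_i$ and has the same parity, so we can walk from $\delta'_i$ to $\delta'_j$ in exactly $\delta_j-\delta_i$ steps of $\pm 1$. Join these walks together, and extend by arbitrary steps of $\pm 1$ at both ends.

Let $G$ be the set of functions $g^+:\Delta_n^+ \to \ZZ$ which have top $\nu$, satisfy $g^+(r_{2k})-g^+(r_{2k-2})=\pi_k$ for all $k$ and, if $n$ is even, satisfy the corner inequality. For $g^+ \in G$, let $\Sigma(g^+)$ be the Lipschitz system with unknowns $d(a) \equiv M(a) \bmod 2$, for $a \in \Delta_n^-$, and inequalities
\[ |d(a)-d(b)| \leq w(a,b) \quad \text{for linked } a,b, \qquad\quad |d(r_{2k-1})-\delta_k| \leq 0 \quad \text{for } 1 \leq k \leq n. \]
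By Theorem~\ref{LipschitzForm} and~\eqref{RimValues}, a skep with top $\nu$ and rim word $(\lambda_1,\mu_1,\ldots,\lambda_n,\mu_n)$ is the same thing as an element $g^+$ of $G$ together with a solution of $\Sigma(g^+)$. For $(\lambda',\mu')$, the set $G$, the parities and the tolerances are unchanged, and each anchor $\delta_k$ is replaced by $\phi(\delta_k)$. So Theorems~\ref{SkepRule} and~\ref{Folding} give
\[ c_{\lambda\mu}^{\nu} = \sum_{g^+ \in G} N\big(\Sigma(g^+)\big) \leq \sum_{g^+ \in G} N\big(\phi\Sigma(g^+)\big) = c_{\lambda'\mu'}^{\nu}. \qedhere \]
\end{proof}

\section{An injection, and $L$-log-concavity} \label{Extras}

Neither of the following remarks is needed for the Main Theorem.

\begin{remark}
The proof of Theorem~\ref{Folding} describes an injection, once we fix a rule for choosing~\eqref{Chosen}. Start with a solution of $\Sigma$. If its value of $x$ satisfies~\eqref{Shrunk}, continue with $\Sigma'$. If not, that value is some $e \in E$; declare the new value of $x$ to be $\sigma(e)$, and continue with $\Sigma_e$ and the modified fold. When no anchors remain, the surviving unknowns keep their values. Conjugating by $\Phi_n$ gives an explicit injection from the hives counted by $c_{\lambda\mu}^{\nu}$ to those counted by $c_{\lambda'\mu'}^{\nu}$. For monomial coefficients, in the case where $\lambda'$ and $\mu'$ are the entrywise maximum and minimum of $\lambda$ and $\mu$, an injection was given by Lam and Pylyavskyy~\cite{LP}.
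\end{remark}

\begin{remark}
Theorem~\ref{Folding} also yields the $L$-log-concavity theorem~\cite[Theorem~5.1]{Speyer}, which Speyer deduces from the Ahlswede--Daykin inequality. Let $Q \subseteq \ZZ^{m+\ell}$ be cut out by inequalities $y_a-y_b \leq c_{ab}$ with $c_{ab} \in \ZZ$. Let $F(\alpha)$, assumed finite, be the number of points of $Q$ whose first $m$ coordinates are $\alpha$. Then $F(\alpha)F(\beta)$ counts pairs $(y,z)$ of points of $Q$, which we sort by $s=y+z$. For fixed $s$, the conditions on $x=y-z$ are
\[ x \equiv s \bmod 2, \qquad |x_a-x_b| \leq 2c_{ab}-s_a+s_b, \qquad x_k=\alpha_k-\beta_k \ \text{ for } k \leq m. \]
This is a Lipschitz system. As in Section~\ref{Finish}, we conclude that $F(\alpha)F(\beta) \leq F(\alpha')F(\beta')$ whenever $\alpha+\beta=\alpha'+\beta'$ and $\alpha' \in \Pi(\alpha,\beta)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} R.~Ahlswede and D.~E.~Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

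\bibitem{BC} K.~Bezdek and R.~Connelly, \emph{Pushing disks apart---the Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math. \textbf{553} (2002), 221--236.

\bibitem{Buch} A.~S.~Buch, \emph{The saturation conjecture (after A.~Knutson and T.~Tao)}, with an appendix by W.~Fulton, Enseign. Math. (2) \textbf{46} (2000), 43--60.

\bibitem{CCPS} S.~H.~Chan, H.~Chen, I.~Pak and D.~Soskin, \emph{Correlation inequalities for Schur positivity}, arXiv:2606.06688.

\bibitem{CFS} V.~Chari, G.~Fourier and D.~Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961.

\bibitem{DP} G.~Dobrovolska and P.~Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra \textbf{316} (2007), 706--714.

\bibitem{Fusion} \emph{The dual fusion algebra: Algebraic properties and Schur positivity}, preprint, arXiv:2612.37094.

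\bibitem{HKS} D.~Halikias, B.~Klartag and B.~A.~Slomka, \emph{Discrete variants of Brunn--Minkowski type inequalities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021), 267--279.

\bibitem{HK} A.~Henriques and J.~Kamnitzer, \emph{The octahedron recurrence and $\mathfrak{gl}_n$ crystals}, Adv. Math. \textbf{206} (2006), 211--249.

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Cell transfer and monomial positivity}, J. Algebraic Combin. \textbf{26} (2007), 209--224.

\bibitem{LN} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

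\bibitem{Liu} J.~Liu, \emph{Convexity and Schur positivity}, arXiv:2612.49094.

\bibitem{Murota} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{NNW} C.~Nguyen, S.~Nguyen and D.~Woodruff, \emph{Shuffle tableaux, Littlewood--Richardson coefficients, and Schur log-concavity}, arXiv:2506.00349.

\bibitem{Speyer} D.~E.~Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\end{thebibliography}

\end{document}
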